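\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\perf}{\mathrm{Perf}}
\newcommand{\qcoh}{\mathrm{QCoh}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\tSpec}{\mathrm{Spec}_{\triangle}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cone}{\operatorname{cone}}
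\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\ang}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of Actions and the Fourier--Mukai Locus]{Rigidity of Actions and the Fourier--Mukai Locus of the Matsui Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 14F22, 18G80, 18N60}
\keywords{Matsui spectrum, Fourier--Mukai partner, twisted derived category, stable infinity category}

\begin{abstract}
Every twisted Fourier--Mukai partner of a smooth complex projective variety \(Y\) is an open subscheme of the Matsui spectrum of \(\perf(Y)\).
We prove a converse, which characterizes these open subschemes intrinsically.
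It follows that the spectrum, with its derived structure sheaf, its supports and its commutative subsets, determines \(Y\) up to twisted derived equivalence.
In dimension at most three it is a complete derived invariant.
The proof rests on a rigidity theorem for actions of \(\perf(X)\) on \(\perf(Y)\) with \(\dim X\geq\dim Y\): the relative Matsui spectrum is \(X\) if and only if \(\perf(Y)\) is a twisted derived category of \(X\).
When both varieties have trivial canonical class, every such action with full support comes from a twisted derived equivalence with a finite \'etale cover of \(X\).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Balmer~\cite{Ba} reconstructs a variety from its perfect complexes and their tensor product.
The spectrum \(\tSpec\) of Matsui~\cite{Ma1,Ma2} uses no tensor product, so it must accommodate all varieties with a given derived category at once.
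Indeed, every Fourier--Mukai partner of a smooth projective variety \(Y\) is an open subscheme of \(\tSpec\perf(Y)\), by Ito--Matsui~\cite{IM}.
Their union is the Fourier--Mukai locus of Ito~\cite{It}.

A basic problem, raised in \cite{It,IM}, is to recognize this locus inside the spectrum.
Ito conjectured that it consists of the primes fixed by the Serre functor.
This holds for curves and when \(\pm K_Y\) is ample.
It fails for K3 surfaces of Picard number one, by Hirano--Ouchi~\cite{HO}, and for simple abelian varieties of dimension greater than two, by Matsukawa~\cite{Mk2}.
In \cite{Mk}, Matsukawa observed a different property of partners: they are \emph{commutative} subsets of the spectrum.
He also introduced the relative spectrum of a category with an action, and showed that the relative spectrum of a twisted derived category \(\perf(X,\alpha)\) is \(X\).

We prove converses to both results.
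Let \(X\) and \(Y\) be smooth connected complex projective varieties.
\begin{enumerate}
\item An open subset of \(\tSpec\perf(Y)\) is a twisted Fourier--Mukai partner of \(Y\), in its canonical embedding, if and only if it satisfies three conditions.
With the derived structure sheaf it is a smooth projective variety of dimension at least \(\dim Y\); it is commutative; and it meets the support of every nonzero object (Theorem~\ref{thm:recognition}).
\item Suppose that \(\tSpec\perf(X)\) and \(\tSpec\perf(Y)\) are isomorphic, compatibly with derived structure sheaves, supports and commutative subsets.
Then each of \(X,Y\) is a twisted partner of the other.
In dimension at most three they are derived equivalent (Theorem~\ref{thm:torelli}).
\item Suppose that \(\perf(X)\) acts on \(\perf(Y)\) and \(\dim X\ge\dim Y\).
The relative spectrum maps bijectively to \(X\) if and only if \(\perf(Y)\cong\perf(X,\alpha)\) as modules, for some \(\alpha\in\Br(X)\) (Theorem~\ref{thm:relative}).
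\item For any action with full support and \(\dim X\ge\dim Y\), the dimensions are equal, and there is a canonical effective divisor \(E\sim K_Y-K_X\) on a correspondence between \(X\) and \(Y\).
It vanishes exactly when the action comes from a twisted derived equivalence with a finite \'etale cover of \(X\) (Theorem~\ref{thm:crepant}).
This is automatic if \(K_Y\equiv0\) and \(K_X\) is pseudo-effective (Corollary~\ref{cor:CY}).
\end{enumerate}

The classical criteria for equivalences \cite{BO,Br,Ca} start from a family of objects with scalar endomorphisms and no negative self-extensions.
A prime thick subcategory comes with no such object, and our task is to produce one at every point.
At the generic point, a trace argument shows that the fiber is semisimple.
Over a discrete valuation ring we then study the orders formed by endomorphisms modulo torsion.
Their trace duals are bounded by the divisor \(E\).
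When the bound is less than one, there is an object whose graded endomorphism ring is the valuation ring itself.
This handles codimension one, and the negativity lemma handles the remaining points.

Several ideas have precedents.
The inequality of dimensions in (4) is analogous to Olander's theorem on fully faithful functors~\cite{Ol}.
Comparing canonical divisors on the support of a kernel is due to Kawamata~\cite{Ka}.
The estimates in Section~\ref{section:valuative} are modeled on the theory of hereditary orders~\cite{Re}.
Commuting thick subcategories were studied by Krause~\cite{Kr}.
The discriminant argument in Section~\ref{section:applications} is familiar for twisted K3 surfaces~\cite{Ca,HS}.

The results have three limitations.
In (1) and (2) we use natural transformations of all nonpositive degrees, whereas the structure sheaf of \cite{Mk} keeps only degree zero.
We do not know whether the dimension hypothesis in (1) and (3) can be dropped.
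Finally, we do not remove the twist in (2) for general varieties of dimension at least four.

Section~\ref{section:duality} sets up duality for an action, and Section~\ref{section:generic} treats the generic fiber.
The divisor \(E\) is constructed in Section~\ref{section:discrepancy}, and the valuative criterion is proved in Section~\ref{section:valuative}.
Results (3) and (4) are proved in Section~\ref{section:rigidity}, and result (1) in Section~\ref{section:recognition}.
Section~\ref{section:applications} contains the applications.

\section*{Assumptions and Notations}

We work over \(\bC\).
Small categories are \(\bC\)-linear, idempotent complete, stable \(\infty\)-categories.
Actions and equivalences are \(\bC\)-linear, and all functors are derived.
We put \(\Hom^*(a,b)=\bigoplus_i\Hom(a,b[i])\), and write \(\ang{a}\) for the thick subcategory generated by \(a\).
An object of a category over a field \(\kappa\) is \emph{exceptional} if its graded endomorphism ring is \(\kappa\).
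The group of \(\bC\)-linear natural transformations \(\mathrm{Id}_C\to\mathrm{Id}_C[i]\) is denoted by \(\HH^i(C)\).

The varieties \(X\) and \(Y\) are smooth, connected and projective, of dimensions \(d\) and \(n\).
We set \(K=\bC(X)\) and \(D=\perf(Y)\), and fix a classical generator \(G\) of \(D\).
Recall that \(D\) is smooth, meaning that its diagonal bimodule is perfect, and that Verdier quotients of \(D\) are again smooth.
We call \(X\) a \emph{twisted Fourier--Mukai partner} of \(Y\) if \(D\cong\perf(X,\alpha)\) for some \(\alpha\in\Br(X)\).

\section{Actions and Duality}\label{section:duality}
In this section, we express the relative Serre trace of an action as a trace on \(Y\).
Until the end of Section~\ref{section:rigidity}, we fix an action of \(\perf(X)\) on \(D\), written \(s\cdot a\).

Define \(\sHom_X(a,b)\in\qcoh(X)\) by \(\RHom(s,\sHom_X(a,b))=\RHom(s\cdot a,b)\).
For a morphism \(\Spec A\to X\), put \(D_A=D\otimes_{\perf(X)}\perf(A)\).
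We define \(D_U\) for an open subset \(U\), and \(D_x\) for a closed point \(x\), in the same way.
The restriction \(i^*:D\to D_x\) has a conservative right adjoint \(i_*\), with \(i_*i^*a=\sO_x\cdot a\).
The object \(i^*i_*u\) is a finite extension of shifts of \(u\), so
\begin{equation}\label{eq:orth}
\Hom^*(u,u')=0\quad\Longrightarrow\quad\Hom^*(i_*u,i_*u')=0 .
\end{equation}

By \cite{BFN} we have \(\perf(Y\times X)=D\otimes\perf(X)\), and this is a module over \(\perf(X\times X)\).
Let \(p,q\) be the projections from \(Y\times X\) to \(Y\) and \(X\).
Since \(\sO_\Delta\) is perfect on \(X\times X\), we obtain an \(X\)-linear functor
\[
\Phi:D\longrightarrow\perf(Y\times X),\qquad \Phi(a)=\sO_\Delta\cdot p^*a .
\]
It satisfies \(p_*\Phi(a)=a\) and \(\Phi(a)|_{Y\times\{x\}}=\sO_x\cdot a\), and
\begin{equation}\label{eq:hom}
\sHom_X(a,b)=q_*\sHom(p^*a,\Phi b).
\end{equation}
In particular \(\sHom_X(a,b)\) is perfect.
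By base change we get functors \(\Phi:D_A\to\perf(Y_A)\), which are conservative by \eqref{eq:hom}.

\begin{defn}
Let \(\supp_X(a)\subset X\) be the support of \(\sHom_X(a,a)\).
The action has \emph{full support} if \(\supp_X(G)=X\).
For a closed point \(x\in X\), put
\[
B_x=\{a\in D\mid\supp_X(a)\subset\{x\}\}=\ang{\sO_x\cdot G}.
\]
\end{defn}

Put \(L=\omega_Y\boxtimes\omega_X^{-1}\).
Duality for the diagonal and restriction to the diagonal give morphisms
\begin{equation}\label{eq:diag}
\sO_\Delta\xrightarrow{\ \eta\ }\mathrm{pr}_2^*\omega_X[d]\xrightarrow{\ \varepsilon\ }\sO_\Delta\otimes\omega_X[d].
\end{equation}
Let \(R\) be a local ring of \(X\), possibly \(R=K\).
Viewing \eqref{eq:diag} as morphisms of kernels in the \(X\)-variable, we obtain \(\tau_c:c\to c\otimes\omega_X[d]\), natural in \(c\in\perf(Y_R)\).
For \(h:c\to c\otimes L[n-d]\), set
\[
T(h)=\tr(h\circ\tau_c)\in R,
\]
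where \(\tr:\Hom(c,c\otimes\omega_Y[n])\to R\) is the trace of Serre duality.
We omit twists of morphisms by line bundles and shifts from the notation.

\begin{lem}\label{lem:serre}
The functor \(\bS a=\omega_X^{-1}\cdot(a\otimes\omega_Y)[n-d]\) is a Serre functor of \(D\) over \(X\).
In particular, \(-\otimes\omega_Y\) is \(X\)-linear and \(\Phi(\bS a)\cong\Phi(a)\otimes L[n-d]\) naturally.
On every \(D_A\) there are traces \(\lambda:\Hom(e,\bS e)\to A\) which satisfy \(\lambda(h\circ f)=\lambda(\bS f\circ h)\) and identify \(\RHom(e',\bS e)\) with the dual of \(\RHom(e,e')\).
For \(A=R\) we have \(\lambda(h)=T(\Phi h)\).
\end{lem}
\begin{proof}
The morphism \(\eta\) identifies \(\sO_\Delta^\vee\otimes\mathrm{pr}_2^*\omega_X[d]\) with \(\sO_\Delta\).
Hence \(h\mapsto p^*h\circ\eta\) is an isomorphism
\[
\sHom_X(b,a)\cong q_*\sHom(\Phi b,\,p^*a\otimes q^*\omega_X[d]).
\]
With \eqref{eq:hom} and Serre duality for \(q\), this gives natural isomorphisms
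\[
\sHom_X(a,b)^\vee\cong q_*\sHom(\Phi b,\,p^*(a\otimes\omega_Y)[n])\cong\sHom_X(b,\bS a).
\]
Thus \(\bS\) is the functor defined by the \(\sO_X\)-dual of the diagonal bimodule.
It is therefore \(X\)-linear, and the duality commutes with base change.

Under \eqref{eq:hom}, the identity of \(e\) corresponds to \(\varepsilon:p^*e\to\Phi e\).
So, by naturality of \(\varepsilon\),
\[
\lambda(h)=\tr(\varepsilon\circ p^*h\circ\eta)=\tr(\Phi h\circ\varepsilon\circ\eta)=T(\Phi h).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:azumaya}
Assume full support.
The closed points \(x\) with \(D_x\cong\perf(\bC)\) are the closed points of an open subset \(X^\circ\subset X\).
Moreover \(D_{X^\circ}\cong\perf(X^\circ,\alpha)\) as modules, for some \(\alpha\in\Br(X^\circ)\).
\end{lem}
\begin{proof}
The category \(D\) is that of perfect modules over the algebra \(\mathscr A=\sHom_X(G,G)\), whose fibers are all nonzero.
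Let \(X^\circ\) be the locus where the morphism of perfect complexes \(\mathscr A\otimes\mathscr A^{\mathrm{op}}\to\sHom(\mathscr A,\mathscr A)\) is invertible, that is, where \(\mathscr A\) is a derived Azumaya algebra.
By \cite{To}, such algebras are classified up to Morita equivalence by \(\mathrm H^2_{\text{\'et}}(-,\mathbb G_m)\times\mathrm H^1_{\text{\'et}}(-,\bZ)\).
Both factors vanish for \(\Spec\bC\), and the second vanishes for the normal scheme \(X^\circ\).
\end{proof}

\section{The Generic Fiber}\label{section:generic}
In this section, we show that the generic fiber is semisimple.
Here and in Sections~\ref{section:discrepancy} and~\ref{section:valuative}, the action has full support and \(d\ge n\).

A \emph{Higgs field} on a coherent sheaf \(\mathscr F\) is a morphism \(\mathscr F\to\mathscr F\otimes L\).
It is \emph{nilpotent} if some iterate \(\mathscr F\to\mathscr F\otimes L^k\) vanishes.
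We write \(\mathcal H^*\) for the direct sum of the cohomology sheaves.

\begin{lem}\label{lem:nilpotent}
Let \(c\in\perf(Y_K)\) and \(h:c\to c\otimes L[n-d]\).
If \(d>n\), or if \(d=n\) and \(\mathcal H^*(h)\) is nilpotent, then \(T(h)=0\).
\end{lem}
\begin{proof}
Let \(\mathcal H^i(c)\) be the lowest nonzero cohomology sheaf.
Put \(N=\mathcal H^i(c)\) if \(d>n\), and \(N=\ker\mathcal H^i(h)\) if \(d=n\).
In both cases \(h\) vanishes on \(N[-i]\).
Let \(u:c\to c'\) be the morphism to the cone of \(N[-i]\to c\).
Then \(h=h_1u\) for some \(h_1\), and we put \(h'=uh_1\).
Naturality of \(\tau\) and cyclicity of the trace give
\[
T(h)=\tr(h_1u\tau_c)=\tr(h_1\tau_{c'}u)=\tr(uh_1\tau_{c'})=T(h').
\]
We have \(\mathcal H^*(c')=\mathcal H^*(c)/N\), and \(\mathcal H^*(h')\) is induced by \(\mathcal H^*(h)\).
After finitely many such steps we reach the zero object.
\end{proof}

\begin{prop}\label{prop:generic}
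We have \(d=n\).
The category \(D_K\) is a finite product of categories \(\perf(Q)\), with \(Q\) a finite-dimensional division algebra over \(K\).
Every indecomposable \(e\in D_K\) satisfies \(\bS e\cong e\).
\end{prop}
\begin{proof}
The spaces \(\Hom^*\) in \(D_K\) are finite-dimensional, so \(D_K\) is Krull--Schmidt.
Let \(e\) and \(e'\) be indecomposable.
Choose a basis of the non-invertible morphisms to \(e\) from all shifts of \(e'\) and of \(\bS^{-1}e\), and let \(\rho\) be the resulting morphism from a finite direct sum to \(e\).
It is not a split epimorphism, so \(f:e\to\cone(\rho)\) is nonzero.
By duality, some \(g:e\to\bS e\) factors through \(f\) and has \(\lambda(g)\ne0\).
By Lemmas~\ref{lem:serre} and~\ref{lem:nilpotent}, \(d=n\) and \(\mathcal H^*(\Phi g)\) is not nilpotent.

We have \(g\rho=0\).
If \(g\) were not invertible, then \(\bS^{-1}g\) would factor through \(\rho\).
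This would give \(g\circ\bS^{-1}g=0\), so \(\mathcal H^*(\Phi g)\) would be nilpotent.
Hence \(g\) is invertible and \(\rho=0\).
Thus every nonzero morphism between indecomposable objects is invertible.
Since \(\End^*(e)\) is bounded, it is a division algebra concentrated in degree zero.
There are finitely many factors because \(D_K\) has a generator.
\end{proof}

\section{The Discrepancy of an Action}\label{section:discrepancy}
In this section, we attach a divisor to the action and relate it to orders over discrete valuation rings.

Let \(e_0\) be the sum of representatives of the indecomposable objects of \(D_K\) up to shift.
There is a unique \(\theta:e_0\to\bS e_0\) such that \(g\mapsto\lambda(\theta g)\) is the reduced trace \(\End(e_0)\to K\).
It is an isomorphism.
We say that a field \(F\supset K\) is \emph{splitting} if \(D_F\cong\perf(F)^m\); the number \(m\) does not depend on \(F\).
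In that case \((e_0)_F\) is a sum of copies of exceptional objects \(b_1,\dots,b_m\).
The morphism \(\theta_F\) is the corresponding sum of the isomorphisms \(\theta_j:b_j\to\bS b_j\) normalized by \(\lambda(\theta_j)=1\).

Let \(\bL\) be the total space of \(L\).
A Higgs field on \(Y_A\) is the same as a coherent sheaf on \(\bL_A\) whose support is finite over \(Y_A\).
We call this support its \emph{spectral locus}.
Let \(\Sigma\subset\bL_K\) and \(\Sigma_j\subset\bL_F\) be the spectral loci of \(\mathcal H^*(\Phi\theta)\) and \(\mathcal H^*(\Phi\theta_j)\).
They are nonempty, they avoid the zero section, and \(\Sigma_F=\bigcup_j\Sigma_j\).

\begin{defn}
For each irreducible component of \(\Sigma\), take the closure of its image in \(Y\times X\), and normalize it in the function field of that component.
Let \(W\) be the disjoint union of these normal projective varieties, and let \(\pi:W\to X\) be the projection.
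The tautological section of \(L\) on \(\Sigma\) is a rational section of \(L\) on \(W\).
Its divisor \(E\) is the \emph{discrepancy} of the action.
\end{defn}

Thus \(E\sim K_Y-K_X\) on \(W\).
Every component of \(W\) dominates \(X\), and no component of \(E\) does.

By an \emph{arc} we mean a dominant morphism \(\Spec A\to X\), where \(A\) is a complete discrete valuation ring with algebraically closed residue field and with splitting fraction field \(F\).
Its \emph{center} is the image of the closed point.
We write \(t\) for a uniformizer, and \(v\) for the valuation of \(\overline F\) with \(v(t)=1\).

A \emph{test point} of \(b_j\) is a point \(\xi\in\Sigma_j(\Omega)\), where \((\Omega,w)\) is an algebraically closed extension of \((F,v)\) with a real valuation.
The image of \(\xi\) in \(Y_A\) extends over the valuation ring \(\sO_\Omega\).
After trivializing \(L\) there, \(\xi\) has a fiber coordinate in \(\Omega^\times\), whose valuation we denote by \(w(\xi)\).
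Put
\[
\delta_j=\inf\{w(\xi)\mid \xi\text{ is a test point of }b_j\}.
\]
Every test point lifts to a morphism \(\Spec\sO_\Omega\to W\) over \(X\), and \(w(\xi)\) is the valuation of a local equation of \(E\).

Conversely, let \(\Gamma\subset W\) be a prime divisor that does not dominate \(X\).
Extend \(\sO_{W,\Gamma}\) to a ring \(A\) as above.
This gives an arc centered at the generic point of \(\pi(\Gamma)\), together with a test point \(\xi\).
Here \(w(\xi)\) is a positive multiple of the coefficient of \(\Gamma\) in \(E\).

Fix an arc and an object \(e\in D_A\), and write \(e_F=\bigoplus_{j,i}V_{ji}\otimes b_j[-i]\).
Then \(\Lambda(e)=\End(e)/\tors\) is an \(A\)-order in \(\prod\End_F(V_{ji})\).
Let \(\Lambda(e)^\sharp\) be its dual lattice for the sum of the matrix traces.
That sum equals \(g\mapsto\lambda(\theta_eg)\), where \(\theta_e=\bigoplus\pm\mathrm{id}\otimes\theta_j[-i]\).
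So Lemma~\ref{lem:serre} gives
\begin{equation}\label{eq:dual}
\Hom(e,\bS e)/\tors=\theta_e\,\Lambda(e)^\sharp .
\end{equation}

\begin{lem}\label{lem:eigen}
If \(z\in\overline F\) is an eigenvalue on \(V_{ji}\) of an element of \(\Lambda(e)^\sharp\), then \(v(z)\ge-\delta_j\).
\end{lem}
\begin{proof}
Let \(g\) be that element.
By \eqref{eq:dual}, \(\theta_eg\) comes from a morphism \(h:e\to\bS e\) in \(D_A\).
The spectral locus of \(\mathcal H^*(\Phi h)\) is finite over \(Y_A\).
For every test point \(\xi\) of \(b_j\), it contains the \(\Omega\)-point \(\pm z\xi\).
This point therefore extends over \(\sO_\Omega\), which means that \(v(z)+w(\xi)\ge0\).
\end{proof}

\begin{prop}\label{prop:discrepancy}
The following statements hold.
\begin{enumerate}
\item The divisor \(E\) is effective.
\item If the center of an arc is not in \(\pi(E)\), then \(\delta_j=0\) for all \(j\).
\item Let \(U\subset X\) be open. If \(D_A\cong\perf(A)^m\) for every arc centered in \(U\), then \(\pi(E)\cap U=\emptyset\).
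\item If \(m=1\), then every codimension one point of \(X\) is the center of an arc with \(\delta_1<1\).
\end{enumerate}
\end{prop}
\begin{proof}
Elements of an order have integral trace, so \(1\in\Lambda(G_A)^\sharp\).
Lemma~\ref{lem:eigen} then gives \(\delta_j\ge0\) for every arc, which proves (1).
Statement (2) follows from the description of \(w(\xi)\) by a local equation of \(E\).

In (3), each \(b_j\) extends to a generator \(e_j\) of a factor \(\perf(A)\), with \(\End^*(e_j)=A\) and \(\bS e_j\cong e_j\).
Since \(\lambda:\Hom(e_j,\bS e_j)\to A\) is bijective, \(\theta_j\) extends to an isomorphism over \(A\).
Its spectral locus is finite over \(Y_A\) and avoids the zero section.
So \(w(\xi)=0\) for all test points, and (3) follows.

For (4), let \(R\) be the local ring of the given point, with uniformizer \(t\), and let \(A\) be the completion of its strict henselization.
As \(m=1\), the algebra \(Q=\End(e_0)\) is central simple over \(K\).
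The field \(F\) is splitting, since \(\Br(F)=0\).
Suppose that \(\delta_1\ge1\).

We claim that the closure \(\Sigma'\) of \(t^{-1}\Sigma\) in \(\bL_R\) is finite over \(Y_R\).
Take an affine open subset of \(Y_R\) that trivializes \(L\), and let \(\zeta\) be the fiber coordinate on a component of \(\Sigma\).
It suffices to show that \(w(t^{-1}\zeta)\ge0\) for each discrete valuation \(w\) of the function field of that component having a center on this affine open subset.
If \(w(t)=0\), this holds because \(\Sigma\) is finite over \(Y_K\).
Otherwise we normalize \(w(t)=1\), and embed this function field and \(F\) into a common valued extension of \(K\).
This gives a test point, so \(w(\zeta)\ge\delta_1\ge1\).
The claim follows.

The pair \((\Phi e_0,\,t^{-1}\Phi\theta)\) is a bounded coherent complex on \(\bL_K\) supported on \(t^{-1}\Sigma\), because \(\sO_{\bL}\) is the free associative algebra on \(L^{-1}\).
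It extends to a bounded coherent complex on \(\bL_R\) supported on \(\Sigma'\).
Pushing forward to the regular scheme \(Y_R\), we obtain a perfect complex \(c\) and a morphism \(h:c\to c\otimes L\) with generic fiber \(t^{-1}\Phi\theta\).
Then \(T(h)\in R\).
On the other hand, \(T(h)=t^{-1}\lambda(\theta)=t^{-1}\deg Q\), a contradiction.
\end{proof}

\section{A Valuative Criterion}\label{section:valuative}
In this section, we extend the exceptional objects of the generic fiber across the closed point of an arc.

\begin{thm}[Valuative criterion]\label{thm:valuative}
Consider an arc with \(\delta_j<1\) for all \(j\).
For each \(j\) there is an object \(e\in D_A\) with \(e_F\cong b_j\) and \(\End^*(e)=A\).
If \(\delta_j=0\), then \(\bS e\cong e\).
\end{thm}
\begin{proof}
The modules \(\Hom^*\) in \(D_A\) are finitely generated over the complete ring \(A\).
Hence \(D_A\) is Krull--Schmidt.
Call \(\sum\dim V_{ji}\) the \emph{rank} of an object.

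\emph{Step 1: an indecomposable object \(e\) has rank at most one.}
Suppose that the rank is at least two.
The order \(\Lambda=\Lambda(e)\) is local, and the residue field of \(A\) is algebraically closed.
So \(\Lambda=A+J\), where \(J\) is the radical.
Choose a \(\Lambda\)-stable lattice in each \(V_{ji}\), with a basis in which \(J\) is strictly upper triangular modulo \(t\).
All diagonal entries of an element of \(\Lambda\) are then congruent modulo \(t\).
Therefore
\[
t^{-1}\mathrm{diag}(1,-1,0,\dots,0)\in\Lambda^\sharp,
\]
which contradicts Lemma~\ref{lem:eigen}.

Now fix \(j\), and call an indecomposable object with generic fiber \(b_j\) a \emph{model}.
Applying Step 1 to the summands of \(G_A\), we see that models exist.

\emph{Step 2: there are finitely many models up to isomorphism, and only one if \(\delta_j=0\).}
Let \(e_1,\dots,e_r\) be pairwise non-isomorphic models, and identify their generic fibers with \(b_j\).
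Write \(\Hom(e_k,e_l)/\tors=t^{a_{kl}}A\).
The integers \(a_{kl}\) satisfy the triangle inequality.
For \(k\ne l\) we have \(a_{kl}+a_{lk}\ge1\), since the endomorphism rings are local and \(e_k\not\cong e_l\).

The component of \(\Lambda(\bigoplus e_k)^\sharp\) from \(e_k\) to \(e_l\) is \(t^{-a_{lk}}A\).
The element with the two entries \(t^{-a_{lk}}\) and \(t^{-a_{kl}}\) has an eigenvalue of valuation \(-(a_{kl}+a_{lk})/2\).
By Lemma~\ref{lem:eigen}, \(a_{kl}+a_{lk}=1\).

Rescale the identifications so that \(a_{1l}=0\) for all \(l\).
Then \(a_{kl}\in\{0,1\}\), and the relation \(a_{kl}=0\) is a total order.
After renumbering, \(a_{kl}=0\) for \(k\le l\) and \(a_{kl}=1\) for \(k>l\).
Take generators of the components along the cycle \(e_1\to\dots\to e_r\to e_1\).
Their sum has an eigenvalue of valuation \(-(r-1)/r\).
Hence \(1-1/r\le\delta_j\), which proves the claim.

\emph{Step 3: some model has no torsion endomorphisms.}
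Let \(P\) be the sum of all models up to isomorphism.
For \(c\in D_A\), let \(\ell(c)\) be the length of the torsion submodule of \(\Hom^*(P,c)\).
Choose a model \(e\) with \(\ell(e)\) minimal, and let \(g:e[k]\to e\) be a torsion morphism.

The generic fiber of \(c=\cone(g)\) is \(b_j\oplus b_j[k+1]\).
By Step 1, two of the indecomposable summands of \(c\) are shifts of models.
So \(\ell(c)\ge2\ell(e)\).
Let \(g_*\) be the map induced by \(g\) on \(\Hom^*(P,-)\); its image is torsion.
The module \(\Hom^*(P,c)\) is an extension of \(\ker g_*\) by \(\operatorname{coker}g_*\), so
\[
\ell(c)\le2\ell(e)-\operatorname{length}(\operatorname{im}g_*).
\]
Thus \(g_*=0\), and \(g=0\) because \(e\) is a summand of \(P\).
So \(\End^*(e)\) is an \(A\)-order in \(F\), which means that it equals \(A\).

Finally, \(\bS e\) is again a model.
If \(\delta_j=0\), then \(\bS e\cong e\) by Step 2.
\end{proof}

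\section{Rigidity of Actions}\label{section:rigidity}
In this section, we classify the actions with zero discrepancy, and then those whose relative spectrum is the base.

\begin{lem}\label{lem:linear}
Let \(C\) be a category with \(\HH^i(C)=0\) for \(i<0\), and let \(R\) be a commutative \(\bC\)-algebra.
Every algebra homomorphism \(R\to\HH^0(C)\) comes from an \(R\)-linear structure on \(C\), which is unique up to contractible choice.
\end{lem}
\begin{proof}
An \(R\)-linear structure is a morphism of \(E_2\)-algebras from \(R\) to the endomorphism algebra of \(\mathrm{Id}_C\); see \cite[Section~5.3]{Lu}.
Such a morphism factors uniquely through the connective cover, which is the discrete ring \(\HH^0(C)\).
\end{proof}

A localization of an \(R\)-linear category is again \(R\)-linear.
By uniqueness, the structures provided by Lemma~\ref{lem:linear} are therefore coherently compatible with localization, and they glue.

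\begin{thm}[Crepant actions]\label{thm:crepant}
Assume that the action has full support and \(d\ge n\).
Then \(E=0\) if and only if \(D\cong\perf(X',\alpha)\) as \(\perf(X)\)-modules, for a connected finite \'etale cover \(X'\to X\) and some \(\alpha\in\Br(X')\).
\end{thm}
\begin{proof}
The ``if'' part follows from Proposition~\ref{prop:discrepancy}(3).
Assume \(E=0\), and let \(x\in X\) be a closed point.
Send local coordinates at \(x\) to algebraically independent power series without constant term, and then extract a root of \(t\).
This gives an arc centered at \(x\) with \(A=\bC[[t]]\).

By Proposition~\ref{prop:discrepancy}(2), Theorem~\ref{thm:valuative} provides extensions \(e_j\) of the \(b_j\).
Their special fibers \(u_1,\dots,u_m\in D_x\) are exceptional and are fixed by the Serre functor.
So each \(\ang{u_j}\) is an orthogonal factor of \(D_x\).
These factors are distinct: for \(j\ne k\) the complex \(\RHom(e_j,e_k)\) is torsion, so \(\chi(u_j,u_k)=0\).
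Using \eqref{eq:orth}, we obtain decompositions
\begin{equation}\label{eq:factors}
D_x=\prod_{j=1}^m\ang{u_j}\times N_x,\qquad
B_x=\prod_{j=1}^m\ang{i_*u_j}\times\ang{i_*N_x}.
\end{equation}
We will show that \(N_x=0\).

Let \(U=\Spec R\) be an affine open subset of \(X\).
Since \(D_U\) is smooth, its Hochschild complex lies in the thick subcategory generated by the perfect \(R\)-complex \(\RHom(G_U,G_U)\), and its formation commutes with localization.
Hence the assignments \(U\mapsto\HH^i(D_U)\) define coherent sheaves \(\mathscr Z^i\) on \(X\).
The projection from \(\Ind D_U\) to \(\Ind B_x\) is the action of the local cohomology complex \(\mathrm R\Gamma_x(R)\).
It follows that \(\HH^i(B_x)\) is the completion of \(\mathscr Z^i\) at \(x\).

Since \(\Hom(u_j,u_j[2])=0\), the object \(u_j\) lifts successively to all infinitesimal neighborhoods of \(x\).
The limit \(\hat u\in\Ind D_U\) of these lifts satisfies \(i^*\hat u=u_j\).
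Consider the functor \(M\mapsto M\cdot\hat u\) on perfect \(R\)-complexes supported at \(x\).
It sends \(\sO_x\) to \(i_*u_j\), and it is fully faithful because \(\RHom(\hat u,i_*u_j)=\bC\).
So it is an \(R\)-linear equivalence onto \(\ang{i_*u_j}\).
Consequently \(\HH^*(\ang{i_*u_j})\) vanishes in negative degrees and equals \(\widehat\sO_{X,x}\) in degree zero.

Put \(X'=\Spec_X\mathscr Z^0\).
It is finite over \(X\), of generic degree \(m\) by Proposition~\ref{prop:generic}.
By \eqref{eq:factors}, it is \'etale at \(m\) points over each closed point \(x\).
These points exhaust the generic degree.
So the remaining points over \(x\), which come from \(N_x\), lie on no component dominating \(X\).
Hence the union of the dominating components is open, closed, and \'etale over \(X\).
But \(X'\) is connected, because \(\perf(Y)\) has no nontrivial orthogonal decomposition~\cite{Br}.

We conclude that \(X'\to X\) is \'etale, that \(N_x=0\) for all \(x\), and that \(\mathscr Z^i=0\) for \(i<0\).
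By Lemma~\ref{lem:linear}, the action extends to \(\perf(X')\).
Its closed fibers are the categories \(\ang{u_j}\), so Lemma~\ref{lem:azumaya} completes the proof.
\end{proof}

Recall from \cite{Mk} that \(\Spc(D,\perf(X))\) is the set of prime submodules of \(D\), and that it has a natural map to \(X\).

\begin{thm}[Actions whose spectrum is the base]\label{thm:relative}
Let \(\perf(X)\) act on \(D=\perf(Y)\), with \(\dim X\ge\dim Y\).
The following conditions are equivalent:
\begin{enumerate}
\item The map \(\Spc(D,\perf(X))\to X\) is bijective.
\item For every closed point \(x\), the category \(B_x\) has exactly two thick subcategories.
\item \(D\cong\perf(X,\alpha)\) as \(\perf(X)\)-modules, for some \(\alpha\in\Br(X)\).
\end{enumerate}
\end{thm}
\begin{proof}
That (3) implies (1) is \cite[Theorem~7.14]{Mk}.
By \cite[Theorem~6.5]{Mk}, the fiber over a closed point \(x\) is the set of prime submodules of \(B_x\).
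Every thick subcategory of \(B_x\) is a submodule, and every submodule is an intersection of primes \cite[Corollary~4.4]{Mk}.
So (1) implies (2).

Assume (2).
Since \(B_x\ne0\) for all \(x\), the action has full support.
If \(D_x\) contains an exceptional object \(u\), then \(D_x=\ang{u}\).
Otherwise there would be a nonzero \(u'\) with \(\Hom^*(u,u')=0\), and \eqref{eq:orth} would give \(0\neq\ang{i_*u}\ne B_x\).

Now let \(z\in X\) be any point, and suppose that \(D_\kappa\) contains an exceptional object for some extension \(\kappa\) of the residue field of \(z\).
This object spreads out to a family of exceptional objects over a variety dominating \(\overline{\{z\}}\).
So \(\overline{\{z\}}\) meets the open set \(X^\circ\) of Lemma~\ref{lem:azumaya}, and hence \(z\in X^\circ\).

By Proposition~\ref{prop:generic}, this applies to the generic point, so \(m=1\).
By Proposition~\ref{prop:discrepancy}(4) and Theorem~\ref{thm:valuative}, it then applies to every point of codimension one.
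Proposition~\ref{prop:discrepancy}(3) shows that \(\pi(E)\) has codimension at least two in \(X\).

Next we show that \(E\) is numerically trivial over \(X\).
Let \(x\) be a closed point.
The image of \(W\) in \(Y\times X\) lies in the support of \(\Phi G\).
So \(\pi^{-1}(x)\) maps into the support in \(Y\) of \(\sO_x\cdot G\).
Choose a closed point \(y\) of that support.
Then \(\Hom^*(\sO_x\cdot G,\sO_y)\ne0\), so \(c=\sO_x\cdot\sO_y\) is a nonzero object of \(B_x\).
By (2) it generates \(B_x\), and therefore \(\pi^{-1}(x)\) maps into the support of \(c\).

Since \(-\otimes\omega_Y\) is \(X\)-linear, we have \(c\otimes\omega_Y\cong c\).
Pull \(c\) back to the normalization of a curve in \(\pi^{-1}(x)\).
Some cohomology sheaf of the pullback has positive rank, and it is isomorphic to its twist by \(\omega_Y\).
Comparing degrees, we find that \(K_Y\), and hence \(E\), has degree zero on the curve.

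Suppose that \(E\ne0\) on a component \(W_0\) of \(W\); in particular \(n\geq2\).
Cut \(W_0\) by general very ample divisors down to a normal variety of dimension \(n\), which is generically finite over \(X\).
The restriction of \(E\) is nonzero and effective.
It is exceptional and numerically trivial for the birational part of the Stein factorization.
This contradicts the negativity lemma \cite[Lemma~3.39]{KM}.
Thus \(E=0\), and Theorem~\ref{thm:crepant} with \(m=1\) gives (3).
\end{proof}

\section{Commutative Subsets of the Matsui Spectrum}\label{section:recognition}
In this section, no action is given in advance.
We construct one from a suitable open subset of the spectrum.

We recall the definitions from \cite{Mk}.
The points of \(\tSpec(D)\) are the thick subcategories \(P\) for which there is a smallest thick subcategory strictly containing \(P\).
The sets \(U(a)=\{P\mid a\in P\}\), for \(a\in D\), form a basis of the topology; we call them \emph{basic}.
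The complement of \(U(a)\) is denoted by \(\Supp(a)\).
For a subset \(U\), put \(I_U=\bigcap_{P\in U}P\), and let \(D_U\) be the idempotent completion of \(D/I_U\).
Every thick subcategory is an intersection of primes.
Hence \(I_{U(a)}=\ang a\), and thick subcategories of \(D_{U(a)}\) are determined by their supports in \(U(a)\).

Let \(\sO^i\) be the sheafification of \(U\mapsto\HH^i(D_U)\).
The structure sheaf of \cite{Mk}, taken over \(\bC\), is \(\sO=\sO^0\).
We call \(\sO^{\le0}=\bigoplus_{i\le0}\sO^i\) the \emph{derived structure sheaf}.
Two thick subcategories \(I,J\) \emph{commute} if every morphism between an object of \(I\) and an object of \(J\), in either direction, factors through \(I\cap J\).

\begin{defn}
An open subset \(X\subset\tSpec(D)\) is called
\begin{enumerate}
\item a \emph{smooth projective subvariety} if \((X,\sO|_X)\) is a smooth connected projective variety over \(\bC\) and \(\sO^i|_X=0\) for \(i<0\);
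\item \emph{commutative} if \(I_U\) and \(I_V\) commute for all open subsets \(U,V\subset X\);
\item \emph{faithful} if it meets \(\Supp(a)\) for every \(a\ne0\), that is, if \(I_X=0\).
\end{enumerate}
\end{defn}

Condition (2) is \cite[Definition~7.10]{Mk}, required here only for open subsets.

Let \(X\) be a smooth projective subvariety.
A \emph{chart} is a basic affine open subset \(U\subset X\) such that \(\HH^0(D_U)\to\sO(U)\) is surjective.

\begin{lem}\label{lem:charts}
The charts form a basis of \(X\), closed under pairwise intersections and under passage to principal open subsets.
For a chart \(U\), we have \(\HH^0(D_U)=\sO(U)\) and \(\HH^i(D_U)=0\) for \(i<0\).
Moreover, \(\Supp(a)\cap U\) is the support of the \(\sO(U)\)-module \(\End_{D_U}(a)\).
\end{lem}
\begin{proof}
Let \(U=U(a)\subset X\) be basic and let \(g\in\HH^0(D_U)\).
The object \(\cone(g_G)\oplus\cone(g_G)[1]\) of \(D_U\) lifts to some \(a'\in D\), by \cite{Th}.
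The transformation \(g\) becomes invertible on a basic open subset \(V\subset U\) exactly when \(a'\in I_V\).
So the locus \(U_g\), where the image of \(g\) in \(\sO\) is a unit, equals \(U(a\oplus a')\).
Thus \(D_{U_g}\) is obtained from \(D_U\) by inverting \(g\).
Since \(D_U\) is smooth,
\begin{equation}\label{eq:localize}
\HH^*(D_{U_g})=\HH^*(D_U)[g^{-1}].
\end{equation}

Let \(V\) be an affine neighborhood of a point \(x\).
The algebra \(\sO(V)\) is finitely generated.
Hence there is a basic neighborhood \(U\subset V\) of \(x\) such that every element of \(\sO(V)\) lifts to \(\HH^0(D_U)\).
Any principal open subset of \(V\) that contains \(x\) and lies in \(U\) is then a chart, by \eqref{eq:localize}.
Likewise, principal open subsets of charts are charts.
For charts \(U,V\), the intersection is basic and affine, and \(\sO(U)\otimes\sO(V)\to\sO(U\cap V)\) is surjective.
So \(U\cap V\) is a chart.

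Let \(U\) be a chart, and suppose that \(z\in\HH^i(D_U)\) has zero image in \(\sO^i(U)\).
By \eqref{eq:localize}, \(z\) is annihilated by elements of \(\HH^0(D_U)\) whose images generate the unit ideal of \(\sO(U)\).
So it is annihilated by an element \(g\) with image \(1\).
As \(U_g=U\), this element is invertible, and \(z=0\).
This proves the assertions about \(\HH^{\le0}\).

Finally, \(x\notin\Supp(a)\) if and only if \(a\) vanishes in \(D_{U_g}\) for some \(U_g\ni x\).
This means that a power of \(g\) annihilates the identity of \(a\).
\end{proof}

An equivalence \(D\cong\perf(X,\alpha)\) gives a \emph{canonical embedding} \(X\to\tSpec(D)\).
It sends \(x\) to the subcategory of objects that vanish at \(x\).

\begin{thm}[Recognition of twisted partners]\label{thm:recognition}
For an open subset \(X\subset\tSpec\perf(Y)\), the following conditions are equivalent:
\begin{enumerate}
\item \(X\) is a commutative, faithful, smooth projective subvariety of dimension at least \(\dim Y\).
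\item \(X\) is the image of the canonical embedding of a twisted Fourier--Mukai partner of \(Y\).
\end{enumerate}
In this case, the partner is the variety \((X,\sO|_X)\).
\end{thm}
\begin{proof}
Assume (2).
By \cite[Theorems~6.7 and~7.14]{Mk}, the canonical embedding is open, and by \cite[Propositions~6.8 and~7.13]{Mk} its image is commutative.
It is clearly faithful.
For affine \(U\), the category \(D_U\) consists of the perfect modules over an Azumaya algebra.
So \(\HH^0(D_U)\) is the ring of functions on \(U\), and the negative groups vanish.
The Serre functor of \(D\) sends a skyscraper sheaf \(b\) of the partner to \(b[\dim X]\).
Thus \(b\otimes\omega_Y[n]\cong b[\dim X]\) on \(Y\), and \(\dim X=n\).

Assume (1).
Cover \(X\) by charts \(U_1,\dots,U_k\), and put \(U_J=\bigcap_{j\in J}U_j\) for nonempty \(J\).
By commutativity and \cite[Lemmas~5.1--5.4]{Mk}, the localization functors of \(\Ind D\) associated with the \(I_{U_j}\) commute.
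Their composites are the localizations associated with the \(I_{U_J}\).
The same lemmas, applied to \(U_1\cup\dots\cup U_{j-1}\) and \(U_j\), give
\[
\bigcap_j\Ind I_{U_j}=\Ind I_X=0 .
\]
Therefore \(\Ind D=\lim_J\Ind D_{U_J}\).

By Lemmas~\ref{lem:charts} and~\ref{lem:linear}, each \(D_{U_J}\) is canonically \(\sO(U_J)\)-linear.
By the last assertion of Lemma~\ref{lem:charts}, the transition functors are the base changes along the open immersions.
So the limit is a module over \(\qcoh(X)\).
Perfect complexes are dualizable, so they preserve compact objects.
We obtain an action of \(\perf(X)\) on \(D\) whose restriction to \(U_j\) is \(D_{U_j}\), and for which
\begin{equation}\label{eq:supports}
\supp_X(a)=\Supp(a)\cap X .
\end{equation}

This action has full support.
Since \(\sHom_X(G,G)\) is perfect, \(B_x\ne0\) for every closed point \(x\).
If \(x\in U_j\), then \(B_x\) is the subcategory of \(D_{U_j}\) of objects supported at \(x\).
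Thick subcategories of \(D_{U_j}\) are determined by their supports, so \(B_x\) has exactly two of them.
Theorem~\ref{thm:relative} gives an \(X\)-linear equivalence \(D\cong\perf(X,\alpha)\).
By \eqref{eq:supports}, its canonical embedding is the given inclusion.
\end{proof}

\begin{example}
\begin{enumerate}
\item The twist cannot be omitted.
A smooth projective two-dimensional moduli space of stable sheaves on a K3 surface is a twisted partner~\cite{Ca}, and its class \(\alpha\) is nonzero when the moduli space is not fine.
\item Faithfulness cannot be omitted.
Let \(Y\to X\) be the blow-up of a point on a surface.
Then \(\perf(X)\) is the quotient of \(D\) by an exceptional object.
So \(X\) is a commutative smooth projective subvariety of \(\tSpec(D)\), and \(I_X\neq0\).
\end{enumerate}
\end{example}

\section{Applications}\label{section:applications}
In this section, we apply the main theorems to the Fourier--Mukai locus, to Calabi--Yau varieties, and to the reconstruction of derived categories.

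\subsection{The Fourier--Mukai locus}

\begin{cor}
The Fourier--Mukai locus of \(\perf(Y)\) is the union of the open subsets \(X\) that satisfy Theorem~\ref{thm:recognition}(1) and admit an object \(a\in D\) with \(\End^*_{D_U}(a)=\sO(U)\) for all charts \(U\subset X\).
\end{cor}
\begin{proof}
In \(\perf(X,\alpha)\), such an object is a shift of a twisted line bundle.
One exists if and only if \(\alpha=0\).
\end{proof}

\subsection{Calabi--Yau varieties}

\begin{cor}\label{cor:CY}
Suppose that \(K_Y\) is numerically trivial, \(K_X\) is pseudo-effective, and \(\dim X\ge\dim Y\).
Every action of \(\perf(X)\) on \(\perf(Y)\) with full support comes from an equivalence \(\perf(Y)\cong\perf(X',\alpha)\), where \(X'\to X\) is a connected finite \'etale cover.
In particular, if such an action exists and \(X\) is simply connected, then \(X\) is a twisted Fourier--Mukai partner of \(Y\).
\end{cor}
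\begin{proof}
The divisor \(E\) is effective, while \(-E\equiv\pi^*K_X\) is pseudo-effective on each component of \(W\).
So \(E=0\), and Theorem~\ref{thm:crepant} applies.
\end{proof}

\subsection{A Torelli theorem for Matsui spectra}

A \emph{strict isomorphism} of Matsui spectra is a homeomorphism together with an isomorphism of the sheaves of graded \(\bC\)-algebras \(\sO^{\le0}\).
We require that it match the sets \(\Supp(a)\) on the two sides, and also the commutative open subsets.
Every equivalence of categories induces a strict isomorphism.

\begin{thm}\label{thm:torelli}
Suppose that \(\tSpec\perf(X)\) and \(\tSpec\perf(Y)\) are strictly isomorphic.
Then \(\dim X=\dim Y\), and there are equivalences
\[
\perf(Y)\cong\perf(X,\alpha),\qquad\perf(X)\cong\perf(Y,\beta)
\]
with \(\alpha\in\Br(X)\) and \(\beta\in\Br(Y)\).
If the dimension is at most three, or if \(X\) and \(Y\) are abelian varieties, then \(\alpha=\beta=0\).
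In these cases, the spectra are strictly isomorphic if and only if \(\perf(X)\cong\perf(Y)\).
\end{thm}

We use the topological \(K\)-theory of categories~\cite{Bl}.
It carries a Hodge structure and an Euler form, both preserved by equivalences~\cite{Pe}.
For \(\perf(X,\alpha)\), it is the topological \(K\)-theory of \(X\) twisted by the image \(\bar\alpha\in\mathrm H^3(X,\bZ)_{\tors}\) of \(\alpha\), by \cite{Mo}.

If \(\bar\alpha=0\), then \(\alpha\) comes from some \(B\in\mathrm H^2(X,\bQ)\).
A topological twisted line bundle then identifies the twisted group in degree zero with \(K^0(X)\), compatibly with Euler forms.
By \cite[Section~4]{Ho}, the Hodge classes become those \(u\in K^0(X)\) for which \(e^B\ch(u)\) is a Hodge class in each degree.

\begin{proof}
We may assume \(\dim X\ge\dim Y\).
The image of \(X\) in \(\tSpec\perf(Y)\) satisfies Theorem~\ref{thm:recognition}(1).
This gives the first equivalence and the equality of dimensions.
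The second equivalence follows by symmetry.

Assume now that \(n\le3\).
We first show that \(\bar\alpha=\bar\beta=0\).
Let \(\nu(X,\alpha)\) be the order of the torsion subgroup of twisted \(K^1\).
In the twisted Atiyah--Hirzebruch spectral sequence, all differentials have finite image, and \(d_3(1)=\pm\bar\alpha\).
Hence
\begin{equation}\label{eq:torsion}
\nu(X,\alpha)\le|\mathrm H^{\mathrm{odd}}(X,\bZ)_{\tors}|,
\end{equation}
with strict inequality if \(\bar\alpha\ne0\).

We claim that equality holds for \(\alpha=0\).
The untwisted spectral sequence degenerates, since classes of degree at most two survive and \(\mathrm H^6(X,\bZ)\) is torsion-free.
It remains to lift each torsion class in \(\mathrm H^3(X,\bZ)\) to a torsion class in \(K^1(X)\).
Any lift \(u\) has \(\ch(u)\in\mathrm H^5(X,\bQ)\).
Multiply \(u\) by classes pulled back from the circle and take indices.
This shows that \(\ch(u)\) pairs integrally with \(\mathrm H^1(X,\bZ)\), so it is integral by Poincar\'e duality.
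We can therefore correct \(u\) by a class of filtration five to make it torsion.
This proves the claim.

Thus \(\nu(Y,0)=\nu(X,\alpha)\le\nu(X,0)\), and the reverse inequality holds by symmetry.
So \(\bar\alpha=\bar\beta=0\).

Let \(N(X,\alpha)\) be the lattice of twisted Hodge classes modulo torsion.
Let \(\Delta(X,\alpha)\) be the absolute value of the discriminant of its Euler form.
Let \(M_k\subset\mathrm H^{2k}(X,\bQ)\) be the lattice of Hodge classes of the form \(\ch_k(u)\), where \(u\in K^0(X)\) and \(\ch_i(u)=0\) for \(i<k\).
This lattice does not depend on \(\alpha\).

Filter \(N(X,\alpha)\) by the degree of the leading term of the Chern character.
The \(k\)-th graded piece is a sublattice of \(M_k\) of some finite index \(\iota_k\).
The Euler form is block anti-triangular for this filtration.
Its anti-diagonal blocks are, up to sign, the intersection pairings, which are nondegenerate on Hodge classes.
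Therefore
\[
\Delta(X,\alpha)=\prod_{k=0}^n\iota_k^2\,\bigl|\det(M_k\times M_{n-k}\to\bQ)\bigr| .
\]

For \(\alpha=0\), every \(\iota_k\) equals one.
For \(k=0\) use \(\sO_X\), and for \(k=1\) use the Lefschetz theorem on \((1,1)\)-classes.
For \(k\ge n-1\), a class whose leading term is Hodge is itself Hodge.
For \(\alpha\ne0\) we have \(\iota_0>1\).
Indeed, a twisted Hodge class \(u\) of rank one would make \(B+c_1(u)\) a rational \((1,1)\)-class, and then \(\alpha=0\).

So \(\Delta(Y,0)=\Delta(X,\alpha)\ge\Delta(X,0)\), with equality only if \(\alpha=0\).
By symmetry, \(\alpha=\beta=0\).

For an abelian variety, the Chern character identifies \(K^*\) with the torsion-free group \(\mathrm H^*(-,\bZ)\).
So \(\bar\alpha=\bar\beta=0\), and every untwisted index \(\iota_k\) equals one.
The same comparison of discriminants then applies in any dimension.
\end{proof}

\begin{thebibliography}{BZFN10}

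\bibitem[Bal05]{Ba}
Paul Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.

\bibitem[Bla16]{Bl}
Anthony Blanc, \emph{Topological K-theory of complex noncommutative spaces}, Compos. Math. \textbf{152} (2016), 489--555.

\bibitem[BO95]{BO}
Alexei Bondal and Dmitri Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[Bri99]{Br}
Tom Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999), 25--34.

\bibitem[BZFN10]{BFN}
David Ben-Zvi, John Francis, and David Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010), 909--966.

\bibitem[Cal00]{Ca}
Andrei C\u{a}ld\u{a}raru, \emph{Derived categories of twisted sheaves on Calabi--Yau manifolds}, Ph.D. thesis, Cornell University, 2000.

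\bibitem[HO24]{HO}
Yuki Hirano and Genki Ouchi, \emph{Fourier--Mukai loci of K3 surfaces of Picard number one}, arXiv:2405.01169.

\bibitem[Hot22]{Ho}
James Hotchkiss, \emph{Hodge theory of twisted derived categories and the period-index problem}, arXiv:2212.10638.

\bibitem[HS05]{HS}
Daniel Huybrechts and Paolo Stellari, \emph{Equivalences of twisted K3 surfaces}, Math. Ann. \textbf{332} (2005), 901--936.

\bibitem[IM24]{IM}
Daigo Ito and Hiroki Matsui, \emph{A new proof of the Bondal--Orlov reconstruction using Matsui spectra}, arXiv:2405.16776.

\bibitem[Ito23]{It}
Daigo Ito, \emph{Gluing of Fourier--Mukai partners in a triangular spectrum and birational geometry}, arXiv:2309.08147.

\bibitem[Kaw02]{Ka}
Yujiro Kawamata, \emph{D-equivalence and K-equivalence}, J. Differential Geom. \textbf{61} (2002), 147--171.

\bibitem[KM98]{KM}
J\'anos Koll\'ar and Shigefumi Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

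\bibitem[Kra23]{Kr}
Henning Krause, \emph{Central support for triangulated categories}, Int. Math. Res. Not. IMRN (2023), 19773--19800.

\bibitem[Lur17]{Lu}
Jacob Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mat21]{Ma1}
Hiroki Matsui, \emph{Prime thick subcategories and spectra of derived and singularity categories of noetherian schemes}, Pacific J. Math. \textbf{313} (2021), 433--457.

\bibitem[Mat23]{Ma2}
Hiroki Matsui, \emph{Triangular spectra and their applications to derived categories of noetherian schemes}, arXiv:2301.03168.

\bibitem[Mk25a]{Mk}
Hisato Matsukawa, \emph{The spectrum of stable infinity categories with actions}, arXiv:2505.02724.

\bibitem[Mk25b]{Mk2}
Hisato Matsukawa, \emph{Proper Fourier--Mukai partners of abelian varieties and points outside the Fourier--Mukai loci in Matsui spectra}, arXiv:2506.13527.

\bibitem[Mou19]{Mo}
Tasos Moulinos, \emph{Derived Azumaya algebras and twisted K-theory}, Adv. Math. \textbf{351} (2019), 761--803.

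\bibitem[Ola21]{Ol}
Noah Olander, \emph{Fully faithful functors and dimension}, arXiv:2110.09256.

\bibitem[Per22]{Pe}
Alexander Perry, \emph{The integral Hodge conjecture for two-dimensional Calabi--Yau categories}, Compos. Math. \textbf{158} (2022), 287--333.

\bibitem[Rei75]{Re}
Irving Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[Tho97]{Th}
Robert W. Thomason, \emph{The classification of triangulated subcategories}, Compos. Math. \textbf{105} (1997), 1--27.

\bibitem[To\"e12]{To}
Bertrand To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. \textbf{189} (2012), 581--652.

\end{thebibliography}
\end{document}
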